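\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}

\title{Voting with Random Proposers:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gersbach and Valkanova give an optimal proposal rule for repeated majority voting with randomly drawn proposers, and derive the probability that the Condorcet winner is implemented. We give a short proof based on one observation: each proposer rounds the distance between the status quo and the median down to a set that depends on her type, and these sets are nested. The original theorem is false in one case, that of an extreme proposer who faces a non-extreme status quo. We give a counterexample and an optimal proposal for that case. We prove every other assertion of the two original theorems, with one distributional assumption fewer.
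\end{abstract}

\section{Introduction}

Committees often settle on a policy by amending it repeatedly, with each amendment facing the surviving text in a majority vote. It then matters greatly who writes the amendments. \citet{GV}, henceforth GV, study Voting with Random Proposers (VRP), in which the author of each amendment is drawn by lot. Their Theorem~1 says that before the last round it is optimal to propose the Condorcet winner, unless the proposer and the status quo are both extreme. Their Theorem~2 computes how likely this rule is to implement the Condorcet winner.

Our aim is a simpler proof of these results. One qualification is unavoidable: \emph{Theorem~1 of GV is false as printed}. An extreme proposer may do strictly better by keeping a non-extreme status quo than by proposing the Condorcet winner. This occurs whenever the set of extreme types is nonempty, and the distribution $F(x)=x^3$ is a counterexample that meets all the hypotheses. As a result, a non-extreme initial status quo does not guarantee the Condorcet winner in equilibrium.

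We prove everything else in the two theorems, for every horizon, and we repair the rule in the one case where it fails. When no type is extreme, we obtain the theorems exactly as printed. The first of GV's two standing assumptions is never needed.

The idea is as follows. A status quo affects the future only through its distance from the median, and a vote can only reduce that distance. Let each proposer choose the distance she would like best if just one round remained. This amounts to rounding the current distance down to a certain set. The sets of different types are nested, so the rounding operations commute. A proposer therefore obtains the same result as if she could observe all the intervening proposers and move after them. She cannot do better than that, so her choice is optimal in every round.

\section{Relation to Literature}

The model, the thresholds and the original rule are due to GV. So are the censored lottery $X_h$ used below, its two moment formulas, and the idea of comparing continuation outcomes draw by draw. Their proof, the only one we know of, optimizes separately over three ranges of alternatives in the penultimate round, uses five lemmas, and makes a further computation for the earlier rounds. Here a single inequality covers all rounds before the last, and no derivative is taken. We assume none of their results.

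The last round is the agenda-setter problem of \citet{RR}. Our treatment of voting is the one-dimensional case of an argument of \citet{BD}, who show that with quadratic utilities the core voter is decisive between lotteries. The nesting of the rounding sets is a single-crossing argument of the kind used in monotone comparative statics \citep{MS}. The short arguments we need are given in full.

Finite-horizon games with an evolving default are studied by \citet{BRR}, who show that Condorcet winners are selected when enough individuals may propose. \citet{Ali} describe the outcome under a single agenda setter by iterating her favorite one-step improvement. We also compose one-step maps, but they belong to different proposers, and the point is that they commute.

\section{The Model}

We use the model of GV. There is a unit mass of agents with types $\theta\in[0,1]$. The distribution $F$ of types is commonly known, has a density $f$, and is strictly increasing near its median $m$. Type $\theta$ values the alternative $x\in[0,1]$ at $u_\theta(x)=-(x-\theta)^2$, so $m$ is the Condorcet winner. Put $c(x)=\min\{\max\{2m-x,0\},1\}$ and
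\begin{align*}
\lo&=\sup\Big(\{0\}\cup\Big\{\theta\in[0,1]:\ \theta\le 2m-1,\ \int_\theta^1u_\theta(v)f(v)\,dv>u_\theta(m)\Big\}\Big),\\
\hi&=\inf\Big(\{1\}\cup\Big\{\theta\in[0,1]:\ \theta\ge 2m,\ \int_0^\theta u_\theta(v)f(v)\,dv>u_\theta(m)\Big\}\Big).
\end{align*}
Points outside $I=[\lo,\hi]$ are called \emph{extreme}. Since $\hi=1$ if $m\ge\frac12$ and $\lo=0$ if $m\le\frac12$, all extreme points lie on one side of $m$. If there are any, we write $\theta^*$ for the endpoint of $I$ on that side.

Let $H=\min\{m,1-m\}$, and let
\[
d(r)=1-F(m+r)-F(m-r),\qquad s(r)=1-F(m+r)+F(m-r).
\]
(GV write $q$ for $d$.) We keep their numbering of the assumptions. The first is stated only so that we can check it in the counterexample.

\begin{assumption}\label{A1}
$\int_0^Hd(r)\,dr$ is nonnegative if $m\le\frac12$ and nonpositive if $m>\frac12$.
\end{assumption}

\begin{assumption}\label{A2}
For all $h\in[0,H]$ and $\theta\in\{\lo,\hi\}$,
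\[
\int_0^hr\,s(r)\,dr\ \ge\ (\theta-m)\int_0^hd(r)\,dr .
\]
\end{assumption}

Let $Z$ have distribution $F$. For $0\le h\le\max\{m,1-m\}$, let $X_h$ be the point of $[m-h,m+h]$ nearest to $Z$, and put $V(h)=\E(X_h-m)^2$. The function $V$ is nondecreasing, and it is positive for $h>0$. The \emph{gain} of type $\theta$ from the lottery $X_h$, relative to the sure outcome $m$, is
\begin{equation}\label{gain}
G_\theta(h)=\E\,u_\theta(X_h)-u_\theta(m)=2(\theta-m)\,\E(X_h-m)-V(h).
\end{equation}
It is jointly continuous, affine in $\theta$, and zero at $h=0$. The next lemma extracts all that we need from Assumption~\ref{A2}.

\begin{lemma}\label{L1}
Let Assumption~\ref{A2} hold.
\begin{enumerate}
\item[(a)] $G_\theta(h)\le0$ for all $\theta\in I$ and all $h$.
\item[(b)] If $I\ne[0,1]$, then at $h=|\theta^*-m|$ we have $G_{\theta^*}(h)=0$, and $G_\theta(h)>0$ for every extreme $\theta$.
\end{enumerate}
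\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\subsubsection*{Voting with Random Proposers}

There are $T\ge2$ rounds and an initial status quo $q^1\in[0,1]$. In round $t$ a proposer of type $\theta^t$ is drawn from $F$, independently of the past, and names $p^t\in[0,1]$. A majority vote between $p^t$ and $q^t$, with ties going to $p^t$, determines the winner $w^t=q^{t+1}$. Payoffs depend only on $w^T$.

\subsubsection*{Equilibrium concept}

A \emph{sincere} voter supports the alternative nearer to her type. A \emph{sophisticated} voter supports the alternative whose victory gives her the higher expected final utility. If she is indifferent, she votes sincerely.\footnote{GV leave indifference unspecified, but some convention is needed to compare winners round by round: if $I=[0,1]$ and $T\ge3$, all first-round voters are indifferent. The convention can change a winner only when both alternatives lead to the same final lottery (see Appendix~\ref{appB}), so it affects no payoff.} An \emph{equilibrium} is a subgame perfect equilibrium with sophisticated voting. No single ballot changes a result, and an agent is drawn again with probability zero. A proposal rule thus forms an equilibrium with sophisticated voting if each proposal is optimal when later proposers follow the rule.

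\section{Equilibrium Proposals and Implementation}

The rule of GV, which we call $P$, is
\[
p^t=\begin{cases}\theta^t&\text{if }\theta^t\notin I\text{ and }q^t\notin I,\\ m&\text{otherwise,}\end{cases}\quad(t<T),
\qquad
p^T=\begin{cases}\min\{\theta^T,c(q^T)\}&\text{if }q^T\le m,\\ \max\{\theta^T,c(q^T)\}&\text{if }q^T>m.\end{cases}
\]
Their Theorem~1 asserts, under Assumptions~\ref{A1} and~\ref{A2}, that $P$ always selects an optimal proposal, and that under $P$ sincere and sophisticated voting give the same winners.

Call a situation \emph{exceptional} if $t<T$, $\theta^t\notin I$ and $q^t\in I$. Define
\[
\varphi_\theta(h)=\begin{cases}
0&\text{if }\theta\in I,\\
\text{the largest maximizer of $G_\theta$ on }[0,\min\{h,|\theta-m|\}]&\text{if }\theta\notin I.
\end{cases}
\]
The repaired rule $P^*$ agrees with $P$ except in exceptional situations. There the proposer names the point on her own side of $m$ at distance $\varphi_{\theta^t}(|q^t-m|)$ from $m$.

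\begin{theorem}\label{T1}
Let Assumption~\ref{A2} hold.
\begin{enumerate}
\item[(i)] Under either rule, sincere and sophisticated voting select the same winner in every round, whatever is on the ballot.
\item[(ii)] Given sophisticated voting, $P^*$ selects an optimal proposal in every situation, and hence forms an equilibrium. The rule $P$ selects an optimal proposal in every non-exceptional situation.
\item[(iii)] The rule $P$ selects an optimal proposal in every situation if and only if $I=[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

The faulty step in GV's Appendix~B is the passage from preferred winners to proposals. They note that no extreme proposal can defeat a status quo in $I$, and infer that $m$ is then the best attainable winner. But the status quo is also attainable, and Lemma~\ref{L1}(b) shows that it can be strictly better. The following example confirms that their hypotheses allow this.

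\begin{example}\label{ex}
Let $F(x)=x^3$, so that $m=2^{-1/3}\in(0.793,0.794)$, $H<0.21$ and $\hi=1$. We have $\lo\ge\frac14$, because $\frac14\le 2m-1$ and
\[
\int_{1/4}^1(v-\tfrac14)^2f(v)\,dv\le\E(Z-\tfrac14)^2=0.2875<(m-\tfrac14)^2 .
\]
For $r\le H$ we have $d(r)=-6mr^2$ and $s(r)=1-6m^2r-2r^3$. Since $d\le0$, Assumption~\ref{A1} holds, and so does Assumption~\ref{A2} at $\theta=\hi$. At $\theta=\lo$, Assumption~\ref{A2} reduces to
\[
2m(2m-\lo)h+\tfrac25h^3\le\tfrac12\qquad(0\le h\le H).
\]
The left side is less than $1.6\cdot1.35\cdot0.21+0.004<0.46$, so both assumptions hold.

Now take $T=2$ and any $q^1\in[\lo,2m-1]\subset I$. Rule $P$ tells type $0$ to propose $m$, for a loss of $m^2>0.6288$. If she proposes $q^1$, it stays in place however people vote. The last round then yields $\max\{Z,q^1\}$ (see Appendix~\ref{appB}). Since $q^1<0.588$, her expected loss is only
\[
\E\max\{Z,q^1\}^2=\tfrac35+\tfrac25(q^1)^5<0.6282 .
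\]
By continuity all types near $0$ also gain, and they have positive mass. In \emph{every} equilibrium, therefore, $w^2\ne m$ with positive probability, although $q^1$ is not extreme.
\end{example}

We turn to implementation. Let $\pi$ be the probability of an extreme type, so $\pi=F(\lo)$ if $m\ge\frac12$ and $\pi=1-F(\hi)$ if $m<\frac12$. In both cases $\pi<\frac12$. GV's last condition is the following.

\begin{assumption}\label{A3}
$\operatorname{Var}Z\ge m^2-(\E Z)^2$ if $m\ge\frac12$, and $\operatorname{Var}Z\ge(1-m)^2-(1-\E Z)^2$ if $m<\frac12$.
\end{assumption}

\begin{theorem}\label{T2}
Let Assumption~\ref{A2} hold, and let $T\ge2$.
\begin{enumerate}
\item[(i)] Under either rule, $\operatorname{Prob}(w^T=m)\ge1-\pi^{T-1}$, with equality if $q^1\notin I$.
\item[(ii)] Under either rule, $w^T=m$ if $\theta^1\in I$. Assumption~\ref{A3} is equivalent to $I=[0,1]$, so it implies $w^T=m$ for all $q^1$ and $\theta^1$.
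\item[(iii)] Under $P$, $w^T=m$ if $q^1\in I$. Under $P^*$, by contrast, equality holds in~(i) when $I\ne[0,1]$ and $q^1=\theta^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

The statements about $P$ contain all of GV's Theorem~2, which is thus correct as a description of that rule. Each of its conclusions also holds in the equilibrium $P^*$, except for the guarantee attached to $q^1\in I$.

\section{Discussion and Outlook}

The main message of GV survives the correction. In equilibrium the Condorcet winner is missed with probability at most $2^{-(T-1)}$, and two rounds are enough if the first proposer is not extreme or Assumption~\ref{A3} holds.

The proof also identifies the equilibrium outcome from any status quo. For $m\ge\frac12$, Lemma~\ref{L2} shows that under $P^*$
\[
|q^T-m|=\varphi_M(|q^1-m|),\qquad M=\max\{\theta^1,\dots,\theta^{T-1}\}.
\]
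The $T$-round procedure therefore has the same outcome as a two-round procedure whose first proposer is the highest of $T-1$ draws. Since $\varphi_M\le\varphi_0$, the condition $\varphi_0(|q^1-m|)=0$ guarantees the Condorcet winner. It is a valid replacement for the condition $q^1\in I$.

Without Assumption~\ref{A2}, types on both sides of the median may prefer a lottery to $m$. Our nesting argument does not cover that case, and we leave it open.

\begin{thebibliography}{9}
\bibitem[Ali et~al.(2023)]{Ali}
Ali, S.~N., Bernheim, B.~D., Bloedel, A.~W., and Console Battilana, S. (2023). Who controls the agenda controls the legislature. \emph{American Economic Review}, 113(11), 3090--3128.
\bibitem[Banks and Duggan(2006)]{BD}
Banks, J.~S., and Duggan, J. (2006). A social choice lemma on voting over lotteries with applications to a class of dynamic games. \emph{Social Choice and Welfare}, 26, 285--304.
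\bibitem[Bernheim et~al.(2006)]{BRR}
Bernheim, B.~D., Rangel, A., and Rayo, L. (2006). The power of the last word in legislative policy making. \emph{Econometrica}, 74(5), 1161--1190.
\bibitem[Gersbach and Valkanova(2026)]{GV}
Gersbach, H., and Valkanova, K. (2026). Voting with random proposers: Two rounds may suffice. arXiv:2410.20476, version of August 2026.
\bibitem[Milgrom and Shannon(1994)]{MS}
Milgrom, P., and Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica}, 62(1), 157--180.
\bibitem[Romer and Rosenthal(1978)]{RR}
Romer, T., and Rosenthal, H. (1978). Political resource allocation, controlled agendas, and the status quo. \emph{Public Choice}, 33(4), 27--43.
\end{thebibliography}

\section*{Notation}
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$m$, $H$ & Median type, and $\min\{m,1-m\}$\\
$I$, $\pi$ & Interval $[\lo,\hi]$ of non-extreme points, and mass outside it\\
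$\theta^t,p^t,q^t,w^t$ & Proposer, proposal, status quo and winner in round $t$\\
$X_h$, $V(h)$ & Random type censored to $[m-h,m+h]$, and $\E(X_h-m)^2$\\
$G_\theta(h)$ & Gain of type $\theta$ from $X_h$ relative to $m$\\
$\varphi_\theta(h)$ & Distance chosen by type $\theta$ when the status quo has distance $h$\\
$P$, $P^*$ & Original and repaired proposal rules\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{Appendix: Proof of Lemma~\ref{L1}}\label{appA}

The reflection $x\mapsto1-x$ exchanges the two thresholds, and it preserves Assumption~\ref{A2} and the rules for $t<T$. It also exchanges the two cases of Assumption~\ref{A3}. In all the appendices we may therefore assume $m\ge\frac12$, except where we treat round $T$. Then $I=[\lo,1]$ and $H=1-m\le m-\lo$, and distances from $m$ range over $[0,m]$.

We use two elementary facts. First, for $h\in[H,m]$ we have $X_h=\max\{Z,m-h\}$. Moving the floor $m-h$ toward $\theta$ weakly benefits type $\theta$ for every value of $Z$. Hence
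\begin{equation}\label{peak}
\text{on $[H,m]$, $G_\theta$ is nondecreasing for $h\le m-\theta$ and nonincreasing for $h\ge m-\theta$.}
\end{equation}
Second, \eqref{gain} gives, for any types $\theta$ and $\eta$,
\begin{equation}\label{cross}
(m-\eta)\,G_\theta=(m-\theta)\,G_\eta+(\eta-\theta)\,V .
\end{equation}

(a) For $0\le r<h$, the events $X_h-m>r$ and $m-X_h>r$ have probabilities $1-F(m+r)$ and $F(m-r)$. Integrating these tails gives $\E(X_h-m)=\int_0^hd(r)\,dr$ and $V(h)=2\int_0^hr\,s(r)\,dr$. So Assumption~\ref{A2} says exactly that $G_{\lo}\le0$ and $G_1\le0$ on $[0,H]$.

On $[H,m]$, by \eqref{peak}, $G_1$ is largest at $H$ and $G_{\lo}$ is largest at $m-\lo$. For $0\le\theta\le2m-1$ consider the continuous function
\[
D(\theta)=G_\theta(m-\theta)=\int_\theta^1u_\theta(v)f(v)\,dv-u_\theta(m).
\]
If $\lo<2m-1$, then $D\le0$ to the right of $\lo$ by the definition of $\lo$, so $D(\lo)\le0$. If $\lo=2m-1$, then $D(\lo)=G_{\lo}(H)\le0$. Thus $G_{\lo}\le0$ and $G_1\le0$ everywhere, and (a) follows because $G_\theta$ is affine in $\theta$.

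(b) If $\lo>0$, then $\lo$ is the supremum of $\{D>0\}$, so $D(\lo)\ge0$. By (a), $G_{\lo}(m-\lo)=0$. Now \eqref{cross} with $\eta=\lo$ gives $G_\theta(m-\lo)>0$ for $\theta<\lo$. \qed

\section{Appendix: Proof of Theorem~\ref{T1}}\label{appB}

By the \emph{distance} of an alternative we mean its distance from $m$. A half-line with $m$ in its interior contains more than half of the voters. Under sincere voting, the alternative with the smaller distance therefore wins. Two distinct alternatives at equal distance split the vote, and the proposal wins.

\medskip\noindent\textbf{Optimal proposal in round $T$}\\
Here sophisticated voting is sincere. If $q^T$ has distance $h$, the attainable winners are the alternatives in $[m-h,m+h]$, and the proposer's favorite is the one nearest to $\theta^T$. Both rules attain it. Indeed, for $q^T\le m$ the proposal is $\min\{\theta^T,m+h\}$, which wins if $\theta^T\ge m-h$ and otherwise leaves $m-h$ in place. The case $q^T>m$ is symmetric. The final outcome is thus $X_h$, with $Z=\theta^T$.

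\medskip\noindent\textbf{The maps $\varphi_\theta$}

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] $\varphi_\theta(h)$ maximizes $G_\theta$ on $[0,h]$.
\item[(b)] Each $\varphi_\theta$ is nondecreasing, and $\varphi_\theta\circ\varphi_\eta=\varphi_\eta\circ\varphi_\theta=\varphi_{\max\{\theta,\eta\}}$.
\item[(c)] If $\theta<\lo$ and $h\ge m-\lo$, then $\varphi_\theta(h)=\min\{h,m-\theta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\theta\in I$ this is Lemma~\ref{L1}(a). For $\theta<\lo$ it holds because $G_\theta$ is nonincreasing beyond $m-\theta$, by \eqref{peak}.

(b) Call $r$ a \emph{record} of $G_\theta$ if it maximizes $G_\theta$ on $[0,r]$. Let $R_\theta$ be the set of records in $[0,m-\theta]$ if $\theta<\lo$, and let $R_\theta=\{0\}$ if $\theta\in I$. The largest maximizer on an interval starting at $0$ is the last record in that interval, so
\[
\varphi_\theta(h)=\max\big(R_\theta\cap[0,h]\big).
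\]
This is nondecreasing in $h$. Since $V$ is nondecreasing, \eqref{cross} shows that for $\theta<\eta\le\lo$ every record of $G_\eta$ is a record of $G_\theta$. Hence $R_\eta\subseteq R_\theta$ whenever $\theta\le\eta$. Rounding down to each of two nested sets, in either order, is the same as rounding down to the smaller set.

(c) By Lemma~\ref{L1}, $m-\lo$ is a record of $G_{\lo}$, and hence of $G_\theta$. By \eqref{peak}, so is every point of $[m-\lo,m-\theta]$.
\end{proof}

Suppose that in a round $t<T$ the proposer has type $\theta$, the status quo has distance $h$, and voting is sincere. Under $P^*$ the winner has distance $\varphi_\theta(h)$. This is immediate if $\theta\in I$ or $q^t\in I$. Otherwise the winner is $\max\{\theta,q^t\}$, and Lemma~\ref{L2}(c) applies. Under $P$ the winner has distance $\varphi_\theta(h)$ if $h>m-\lo$, that is, if $q^t\notin I$, and distance $0$ otherwise. Under both rules, the new distance is a nondecreasing function of $h$ and is at most $\varphi_\theta(h)$.

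\medskip\noindent\textbf{Voting in rounds $t<T$}\\
We prove (i) by backward induction. If it holds after round $t$, a winner of round $t$ at distance $r$ leads to the outcome $X_{\Psi(r)}$. Here $\Psi$ is a nondecreasing map determined by $\theta^{t+1},\dots,\theta^{T-1}$, and it is the identity if $t=T-1$.

Let the two alternatives on the ballot have distances $r\le r'$. For every draw of proposers, $Y=X_{\Psi(r)}$ lies between $m$ and $Y'=X_{\Psi(r')}$. If $Y=Y'$ almost surely, everyone is indifferent and votes sincerely. Otherwise $r<r'$, and $\E u_\theta(Y)-\E u_\theta(Y')$ is positive at $\theta=m$. Being affine in $\theta$, it is positive on a half-line with $m$ in its interior. The alternative at distance $r$ then wins, as it does under sincere voting.

\medskip\noindent\textbf{Optimal proposal in rounds $t<T$}\\
Let the proposer have type $\theta$ and the status quo have distance $h$. Fix the types $\theta^{t+1},\dots,\theta^{T-1}$, and let $\Phi$ be the composition of their maps $\varphi$ (the identity if $t=T-1$). By (i), any proposal produces a winner at distance at most $h$. Whichever rule the later proposers follow, round $T$ therefore begins at some distance $r\le\Phi(h)$. By Lemma~\ref{L2}(a) and (b), the proposer's gain satisfies
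\begin{equation}\label{key}
G_\theta(r)\ \le\ G_\theta\big(\varphi_\theta(\Phi(h))\big)\ =\ G_\theta\big(\Phi(\varphi_\theta(h))\big).
\end{equation}
The right side is her gain when she and her successors follow $P^*$. Taking expectations over the fixed types shows that $P^*$ is optimal.

In a non-exceptional situation the two rules make the same proposal, and the winner is either $m$ or extreme. From then on they generate the same play. So $P$ also attains the bound \eqref{key} there, which completes (ii).

For (iii), if $I=[0,1]$ then no situation is exceptional. If $\lo>0$, take $t=T-1$, $q^t=\lo$ and $\theta^t<\lo$. Rule $P$ yields the gain $0$, while proposing $q^t$ yields $G_{\theta^t}(m-\lo)>0$ by Lemma~\ref{L1}(b). \qed

\section{Appendix: Proof of Theorem~\ref{T2}}\label{appC}

Once $m$ is proposed, it wins and is never displaced. Both rules propose it if $\theta^t\in I$ for some $t<T$, an event of probability $1-\pi^{T-1}$. Rule $P$ also proposes it if $q^1\in I$. This gives the inequality in (i) and the first claims of (ii) and (iii).

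Suppose instead that $\theta^1,\dots,\theta^{T-1}$ are all extreme. Suppose also that $q^1<\lo$, or that $q^1=\lo>0$ and the rule is $P^*$. By Lemma~\ref{L2}(c), $q^T=\max\{q^1,\theta^1,\dots,\theta^{T-1}\}<m$. Then $w^T=m$ only if $\theta^T=m$, which has probability zero. This gives the equalities in (i) and (iii).

Finally, Assumption~\ref{A3} says that $G_0(m)=m^2-\E Z^2\le0$. If $\lo=0$, this holds by Lemma~\ref{L1}(a). If $\lo>0$, it fails, since $G_0(m)\ge G_0(m-\lo)>0$ by \eqref{peak} and Lemma~\ref{L1}(b). So Assumption~\ref{A3} is equivalent to $I=[0,1]$, which completes (ii). \qed

\end{document}
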